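\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\arccosh}{arccosh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}
\begin{frontmatter}
\title{Absence of embedded solitons in multidimensional second-harmonic-generating lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete embedded soliton (DES) is a localized state of a lattice with quadratic and cubic nonlinearities whose second harmonic lies in a propagation band. Such states have been found in one dimension, and their existence in two dimensions was posed as an open problem by Susanto and Malomed. We give a negative answer in an explicit parameter region, which extends from the anti-continuum limit to the continuum one. The square lattice has no finite-power DES anywhere in the second-harmonic band if the distance of the fundamental propagation constant from its own band is at least $\sqrt{10}-3\approx0.162$ times the coupling constant. A second condition excludes DESs at all values of the coupling. Together they cover the parameters of both previously reported one-dimensional families. The Kerr coefficients are arbitrary, and nothing is assumed about the amplitude, shape or symmetry of the solution. The result extends to higher dimensions. The proof identifies a singularity, produced by the squared fundamental tail on the complex dispersion surface of the second harmonic, which no other nonlinear term can cancel.
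\end{abstract}
\end{frontmatter}

\section{Introduction}

In a medium with a quadratic, or $\chi^{(2)}$, response, a fundamental-frequency (FF) beam and its second harmonic (SH) can trap each other and form a soliton \cite{Buryak,Lederer}. Ordinarily, both components lie in gaps of the linear spectrum. Yang, Malomed and Kaup \cite{YMK} found that, with an added cubic term, the SH component may instead lie in a propagation band. Its tail is then locked to the square of the FF tail. In one dimension these \textit{embedded solitons} occur when a single radiation amplitude vanishes, so they have codimension one \cite{review}.

Discrete embedded solitons (DESs) in a chain of $\chi^{(2)}:\chi^{(3)}$ waveguides were introduced by Yagasaki, Champneys and Malomed \cite{YCM}, who computed them as homoclinic orbits of a reversible map. Susanto and Malomed \cite{SM} constructed broad and narrow DESs by averaging approximations and numerically, and reported a linearly stable branch. They concluded by proposing the search for DESs in two-dimensional lattices.

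In two dimensions the radiation amplitude must vanish in every direction at once. This suggests that DESs are hard to obtain, but does not exclude them. Indeed, Yang \cite{Yang2D} found fully localized two-dimensional embedded solitons in another waveguide structure, where parity decouples them from the resonant band. The theorems on the absence of embedded eigenvalues of linear Schr\"odinger operators \cite{KV,IM,Liu,AIM,GL} do not settle the question either. They concern homogeneous equations, whereas the SH field is driven by a source with a finite decay rate, which is what makes tail locking possible.

In this work we prove that the lattice of Refs.~\cite{YCM,SM}, in any dimension $d\ge2$, has no DESs in a large explicit region of its linear parameters, whatever the Kerr coefficients. To our knowledge, this is the first result on the multidimensional problem for this model. The argument uses no perturbation expansion and no numerical computation.

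Several tools are borrowed. Continuation along a complex dispersion surface, followed by the exclusion of superexponential decay, is the strategy of the linear theory \cite{KV,IM,Liu,AIM}. Products are controlled by Hadamard's multiplication theorem \cite{Hadamard}. The relevant singularity is a two-particle threshold of the kind studied by Landau \cite{Landau}, and the ordering of decay rates by particle number is familiar from lattice correlation functions \cite{PL}. The new observation is that, along a diagonal of the lattice, the SH dispersion surface meets this threshold at a \emph{real} transverse wavenumber. We show that this is incompatible with tail locking.

The model and the theorem are stated in Section~\ref{s2}. Section~\ref{s3} describes the tails of an arbitrary localized solution. The theorem is proved in Section~\ref{s4}, where it is also applied to narrow and broad solitons. Section~\ref{s5} concludes the paper.

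\section{The model}\label{s2}

We consider the system of Ref.~\cite{SM} on the lattice $\mathbb Z^d$, $d\ge2$:
\begin{subequations}
\begin{align}
&i\frac{du_n}{dz}+\epsilon\Delta u_n+u_n^*v_n+\gamma_1(|u_n|^2+2|v_n|^2)u_n=0,\\
&i\frac{dv_n}{dz}-\epsilon\delta\Delta v_n+qv_n+\tfrac12u_n^2+2\gamma_2(|v_n|^2+2|u_n|^2)v_n=0.
\end{align}
\end{subequations}
Here $\Delta f_n=\sum_{|m-n|=1}(f_m-f_n)$, the couplings satisfy $\epsilon>0$ and $\delta\ne0$, and all coefficients are real. Stationary states $u_n=e^{i\omega z}U_n$, $v_n=e^{2i\omega z}V_n$, with real $\omega$, obey
\begin{subequations}\label{stat}
\begin{align}
&(-\omega+\epsilon\Delta)U+U^*V+\gamma_1(|U|^2+2|V|^2)U=0,\\
&(q-2\omega-\epsilon\delta\Delta)V+\tfrac12U^2+2\gamma_2(|V|^2+2|U|^2)V=0.
\end{align}
\end{subequations}
The fields $U,V$ may be complex, so vortices are included.

The FF and SH plane waves have the dispersion relations
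\[
\omega=-4\epsilon\sum_{j=1}^d\sin^2\frac{k_j}2,\qquad 2\omega=q+4\epsilon\delta\sum_{j=1}^d\sin^2\frac{k_j}2 .
\]
Let $g$ be the distance from $\omega$ to the FF band $[-4d\epsilon,0]$, so that $g=\omega$ in the unstaggered gap $\omega>0$. Put
\begin{equation}
A=1+\frac{g}{4\epsilon},\qquad \sigma=\frac{2\omega-q}{4\epsilon\delta}.
\end{equation}
The SH band is $0\le\sigma\le d$. By a DES we mean a nonzero solution of Eqs.~\eqref{stat} with $g>0$, $0<\sigma<d$, and finite power, i.e., $U,V\in\ell^2(\mathbb Z^d)$.

\begin{theorem}\label{main}
Let $d\ge2$, $g>0$, $0\le\sigma\le d$, and
\begin{equation}\label{cond}
\sigma<Q(A)\equiv32A^4-16A^3-18A^2+2 .
\end{equation}
Then the following holds for all $\gamma_1,\gamma_2$.
\begin{itemize}
\item[(a)] The only exponentially decaying solution of Eqs.~\eqref{stat} is $U=V=0$.
\item[(b)] If $0<\sigma<d$, and either $d=2$ or $\sigma$ is not an integer, the only finite-power solution is $U=V=0$.
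\end{itemize}
\end{theorem}

If $\omega<-4d\epsilon$, we replace $U_n$ by $(-1)^{n_1+\dots+n_d}U_n$, which leaves the SH equation unchanged. In both FF gaps the system then takes the form
\begin{equation}\label{nf}
(\tfrac14\Delta+1-A)U=N,\qquad(\tfrac14\Delta+\sigma)V=F,
\end{equation}
where
\begin{align*}
N&=\mp(4\epsilon)^{-1}\left[U^*V+\gamma_1(|U|^2+2|V|^2)U\right],\\
F&=(4\epsilon\delta)^{-1}\left[\tfrac12U^2+2\gamma_2(|V|^2+2|U|^2)V\right].
\end{align*}
The sign of $N$ plays no role. We also use the diagonal coordinates
\[
s=n_1+n_2,\qquad r=n_1-n_2,\qquad n'=(n_3,\dots,n_d).
\]
For $d=2$, the variable $n'$ and its dual variables are absent. Below, $C$ and $c$ denote positive constants which may change from line to line.

\section{Tails of localized solutions}\label{s3}

\subsection{Exponential localization}

The first lemma reduces part (b) of the theorem to part (a).

\begin{lemma}\label{decay}
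Let $g>0$ and $0<\sigma<d$, with $d=2$ or $\sigma\notin\mathbb Z$. Then every finite-power solution decays exponentially.
\end{lemma}

\begin{proof}
The inverse of $\frac14\Delta+1-A$ has an exponentially decaying kernel, and $|N_n|\le o(1)|U_n|$ as $|n|\to\infty$. For the weight $\varphi_n=e^{c\min\{|n|,L\}}$, with $c$ small, this gives $\|\varphi U\|_\infty\le C+\frac12\|\varphi U\|_\infty$ uniformly in $L$. Hence $U$ decays exponentially.

Note that $F\in\ell^1$, and put $\mu(R)=\sup_{|n|\ge R}|V_n|$. We claim that
\begin{equation}\label{tail}
\mu(2R)\le C\sum_{|n|\ge R}|F_n|+Ce^{-cR}.
\end{equation}
Assume this for the moment. Since $|F|\le C(|U|^2+|V|^3)$ and $V\in\ell^2$, we get $\mu(2R)\le o(1)\mu(R)+Ce^{-cR}$. Thus $\mu$ decays faster than any power. In particular $\sum|V_n|^{1/2}<\infty$, and \eqref{tail} improves to
\[
\mu(2R)\le C\mu(R)^{5/2}+Ce^{-cR},\qquad C\ge1 .
\]
Choose $\theta>0$ with $C\theta^{1/2}\le\frac12$, and then $R_0$ with $\mu(R_0)\le\theta$ and $Ce^{-cR_0}\le\theta^2/2$. Induction gives $\mu(2^jR_0)\le\theta^{2^j}$, which is exponential decay.

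To prove \eqref{tail}, first let $d=2$ and $\sigma=1$. In the diagonal coordinates,
\[
4F(s+1,r+1)=V(s,r)+V(s+2,r)+V(s,r+2)+V(s+2,r+2).
\]
As $V\to0$ at infinity, telescoping gives
\[
V(s,r)=4\sum_{i,j\ge0}(-1)^{i+j}F(s+1+2i,r+1+2j).
\]
There is a reflected formula for each of the other three quadrants. The quadrant pointing away from the origin yields \eqref{tail}.

Now let $\sigma\notin\mathbb Z$. The symbol $P_0(k)=\sigma-\sum_j\sin^2(k_j/2)$ has nonzero gradient on its zero set. Cover the torus by finitely many small balls. Each ball either avoids the zero set, or is centred on it and so small that the zero set is a graph and $\nabla P_0$ stays within an angle $\pi/12$ of a unit vector $e_i$. For each integer $L\ge1$ there is a subordinate partition of unity $\chi_{i,L}$ with
\begin{equation}\label{cut}
|\partial^{a+b}\chi_{i,L}|\le C_a(CL)^{|b|}\quad\text{for all multi-indices }a\text{ and }|b|\le L .
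\end{equation}
It is obtained by convolving a fixed partition $L$ times with a mollifier of width $c/L$. Define
\[
G_i^\pm(m)=\lim_{\nu\downarrow0}\frac1{(2\pi)^d}\int\frac{\chi_{i,L}(k)e^{ik\cdot m}}{P_0(k)\pm i\nu}\,dk .
\]
These integrals are bounded uniformly in $m,L,\nu$. Indeed, if the zero set is $k_1=\phi(k')$, then $(P_0\pm i\nu)^{-1}$ differs by a uniformly bounded function from $[\beta(k')(k_1-\phi(k'))\pm i\nu]^{-1}$, where $\beta=\partial_1P_0(\phi(k'),k')\ne0$. The latter has a uniformly bounded Fourier transform in $k_1$, and $\chi_{i,L}$ is bounded in $C^2$.

Since $P_0/(P_0\pm i\nu)\to1$ boundedly almost everywhere, $V\in\ell^2$ and $F\in\ell^1$, dominated convergence gives
\begin{equation}\label{rep}
V_n=\sum_i\sum_mG_i^\pm(n-m)F_m .
\end{equation}
Here $L$ is arbitrary, and the sign may be chosen separately for each $i$.

We use two standard facts from Ref.~\cite{Hor}. The analytic wave-front set of $(P_0\pm i0)^{-1}$ lies in $\{(k,\pm t\nabla P_0(k)):P_0(k)=0,\ t>0\}$ (Theorems 8.4.8 and 8.5.1). After multiplication of a distribution by cutoffs obeying \eqref{cut}, its Fourier transform at $m$ is at most $C(CL/|m|)^L$ in any closed cone that avoids its analytic wave-front set over a compact set containing their supports (Lemma 8.4.4). Hence $|G_i^\pm(m)|\le C(CL/|m|)^L$ outside the cone of half-angle $\pi/6$ about $\mp e_i$. For balls avoiding the zero set, this holds in all directions.

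Given $n$, choose each sign so that $\mp e_i\cdot n\le0$. For $|m|\le|n|/2$, the vector $n-m$ makes an angle at most $\pi/6$ with $n$, so it is outside that cone. Taking $L=\lfloor c|n|\rfloor$ with $c$ small makes $G_i^\pm(n-m)$ exponentially small in $|n|$ for these $m$. Equation \eqref{rep} now gives \eqref{tail}.
\end{proof}

From now on, $(U,V)$ is an exponentially decaying solution, with $A>1$ and $0\le\sigma\le d$.

\subsection{The diagonal transform}

Let $\kappa=(x,y)\in\mathbb T\times\mathbb T^{d-2}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and write $\tilde\kappa=(x+\pi,y)$. For an exponentially decaying sequence $f$, set
\[
f^{(s)}(\kappa)=\sum_{n_1+n_2=s}f_ne^{-i(xr+y\cdot n')},\qquad
\hat f(\kappa,w)=\sum_{s\in\mathbb Z}f^{(s)}(\kappa)w^s=f^++f^-,
\]
where $f^+$ collects the terms with $s\ge0$. Since $r$ and $s$ have the same parity, $\hat f(\tilde\kappa,-w)=\hat f(\kappa,w)$.

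``Analytic'' will mean locally given by a convergent power series in $(\kappa,w)$. Fix $\eta>0$ such that, for $f=U,V,N,F$, the part $f^+$ is analytic for $|w|<e^\eta$ and the part $f^-$ for $|w|>e^{-\eta}$. We may decrease $\eta$ when convenient. A continuation of $f^+$ to larger $|w|$ is equivalent to one of $\hat f$.

Equations \eqref{nf} become
\begin{equation}\label{sym}
p\,\hat U=\hat N,\qquad P\,\hat V=\hat F,
\end{equation}
with
\[
p=\frac{w+w^{-1}}2\cos x-A-\lambda(y),\qquad
P=\frac{w+w^{-1}}2\cos x-(1-\sigma)-\lambda(y),
\]
and $\lambda(y)=\sum_j\sin^2(y_j/2)\in[0,d-2]$.

For a continuous function $\Phi:\mathbb T^{d-1}\to(0,\infty]$, define
\[
D(\Phi)=\Big\{(\kappa,w)\in\mathbb T^{d-1}\times\mathbb C:\ w\notin[e^{\Phi(\kappa)},\infty)\cup(-\infty,-e^{\Phi(\tilde\kappa)}]\Big\}.
\]
We write $f\in\Hc(\Phi)$ if $f^+$ extends analytically to $D(\Phi)$. The fibres of $D(\Phi)$ are star-shaped, so all such extensions are unique and mutually consistent. Each class $\Hc(\Phi)$ is a linear space. If $\Phi$ is even, it is closed under complex conjugation of $f$.

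\begin{lemma}\label{prod}
Let $f_1\in\Hc(\Phi)$ and $f_2\in\Hc(\Psi)$. The series
\[
(f_1\odot f_2)(\kappa,\kappa',w)=\sum_{s\ge0}f_1^{(s)}(\kappa)f_2^{(s)}(\kappa')w^s
\]
extends analytically in $(\kappa,\kappa',w)$ outside the two real rays
\begin{align*}
w&\ge\exp\min\{\Phi(\kappa)+\Psi(\kappa'),\ \Phi(\tilde\kappa)+\Psi(\tilde\kappa')\},\\
-w&\ge\exp\min\{\Phi(\tilde\kappa)+\Psi(\kappa'),\ \Phi(\kappa)+\Psi(\tilde\kappa')\}.
\end{align*}
This statement is local in $\kappa,\kappa'$. If $\Theta(\kappa+\kappa')\le\Phi(\kappa)+\Psi(\kappa')$ for all $\kappa,\kappa'$, then $f_1f_2\in\Hc(\Theta)$.
\end{lemma}

\begin{proof}
This is Hadamard's argument \cite{Hadamard} with parameters. The function $\zeta\mapsto f_2^+(\kappa',w/\zeta)$ is holomorphic outside the segment $\{tw:-e^{-\Psi(\tilde\kappa')}\le t\le e^{-\Psi(\kappa')}\}$. If $w$ is off the two rays, this segment avoids the cuts of $f_1^+(\kappa,\cdot)$. Consider
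\[
\frac1{2\pi i}\oint f_1^+(\kappa,\zeta)f_2^+(\kappa',w/\zeta)\frac{d\zeta}\zeta
\]
over a contour closely surrounding the segment. The same contour serves for nearby $(\kappa,\kappa',w)$, so the integral is analytic. For small $w$ it equals the series. The last assertion follows by compactness from
\begin{equation}\label{conv}
(f_1f_2)^+(K,w)=(2\pi)^{1-d}\int_{\mathbb T^{d-1}}(f_1\odot f_2)(\kappa,K-\kappa,w)\,d\kappa .
\end{equation}
\end{proof}

\subsection{Decay rates of the fundamental wave and its products}

Define
\[
\alpha(\kappa)=\arccosh\frac{A+\lambda(y)}{\cos x}\quad\text{for }|x|<\frac\pi2,
\]
and $\alpha(\kappa)=\infty$ for $\pi/2\le|x|\le\pi$. For real $\kappa$, the only zeros of $p$ with $|w|\ge1$ are $w=e^{\alpha(\kappa)}$ and $w=-e^{\alpha(\tilde\kappa)}$, whenever these are finite. Thus $\alpha$ is the decay rate of a linear FF wave along the diagonal.

Write $\alpha(x)=\alpha(x,0)$, so that $\alpha(\kappa)\ge\alpha(x)$. Differentiation gives
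\[
\alpha'(x)=\tan x\coth\alpha(x),\qquad
\alpha'(x)^2=\frac{A^2}{\cos^2x}\cdot\frac{1-\cos^2x}{A^2-\cos^2x}.
\]
Both factors in the last expression have negative derivatives with respect to $\cos^2x$, and $\alpha''(0)=A/\sqrt{A^2-1}$. Hence $\alpha''>0$ on $(-\pi/2,\pi/2)$.

The threshold for products of at least $m$ FF waves is
\begin{equation}
\Phi_m(x)=\min_{j\ge m}j\alpha(x/j),\qquad|x|\le\pi,
\end{equation}
where $j$ runs over integers. We extend it periodically and regard it as a function of $\kappa$. It is continuous, even, and nondecreasing in $|x|\le\pi$. Convexity of $\alpha$, and the fact that reduction modulo $2\pi$ does not increase $|x|$, give
\begin{equation}\label{sub}
\Phi_m(x)+\Phi_l(x')\ge\Phi_{m+l}(x+x').
\end{equation}

We also need the functions
\begin{equation}\label{psi}
\psi_j(x)=\cos(jx)\cosh(j\alpha(x)),\qquad j\ge2 .
\end{equation}
Each is strictly decreasing on $[0,\pi/(2j))$, because for $x>0$ in this interval
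\[
\frac{\psi_j'}{j\psi_j}=\frac{\tanh j\alpha}{\tanh\alpha}\tan x-\tan jx\le j\tan x-\tan jx<0 .
\]

\subsection{Tail locking}

The absence of SH radiation means that $\hat F$ vanishes on the real dispersion surface. The next lemma carries this condition to evanescent SH waves.

\begin{lemma}\label{div}
Let $\Phi(x)=\min\{M,\min_{j\in J}j\alpha(x/j)\}$ for $|x|\le\pi$, where $0<M\le\infty$ and $J\subset\{2,3,\dots\}$ may be empty. If $F\in\Hc(\Phi)$, then $\hat F$ vanishes on
\[
Z=\{(\kappa,w)\in D(\Phi):\ |w|>1,\ P(\kappa,w)=0\},
\]
and $V\in\Hc(\Phi)$.
\end{lemma}

\begin{proof}
On $Z$ we have $\partial_xP\ne0$ if $\sin x\ne0$, and $\partial_wP\ne0$ if $\cos x\ne0$. So the complex hypersurface $\{P=0\}$ is smooth near $Z$. Consider the points of $Z$ near which $\hat F$ vanishes identically on this hypersurface. By the identity theorem, they form an open and closed subset of $Z$. By \eqref{sym}, this subset contains all points with $|w|<e^\eta$. We show that every point of $Z$ is joined within $Z$ to such a point.

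If $w$ is not real, then $P=0$ forces $\cos x=0$ and $1-\sigma+\lambda(y)=0$. We may then move $w$ radially inwards.

If $w$ is real, the symmetries $(\kappa,w)\mapsto(\tilde\kappa,-w)$ and $x\mapsto-x$ let us assume that $w=e^E$, $E>0$, and $0\le x\le\pi$. Membership in $Z$ then means
\[
\cos x\cosh E=b\equiv1-\sigma+\lambda(y),\qquad E<\Phi(x).
\]
The range of $b$ is $[1-\sigma,d-1-\sigma]$, which meets $[-1,1]$. If $|b|>1$, keep $x$ fixed and move $y$ so that $|b|$ decreases to $1$. This decreases $E$, and we stop if $E<\eta$ is reached. So we may assume $|b|\le1$.

Now fix $y$ and decrease $E$ along the curve $x=\arccos(b/\cosh E)$. If $b\le0$, then $x$ does not decrease, and $E<\Phi(x)$ persists. If $b>0$, then $x$ decreases within $(0,\pi/2)$. In this case $E<j\alpha(x/j)$ is equivalent to $b<\psi_j(x/j)$, which persists because $\psi_j$ is decreasing. In either case we reach $E<\eta$ inside $Z$.

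Thus $\hat F$ vanishes on the hypersurface near every point of $Z$. Since $P$ has nonzero gradient there, $\hat F/P$ is analytic on $D(\Phi)\cap\{|w|>1\}$, and it continues $\hat V$.
\end{proof}

\begin{lemma}\label{boot}
We have $U\in\Hc(\Phi_1)$, $V\in\Hc(\Phi_2)$, $N\in\Hc(\Phi_3)$, and $F-U^2/(8\epsilon\delta)\in\Hc(\Phi_4)$.
\end{lemma}

\begin{proof}
Take $\eta\le\alpha(0)$, and suppose that for some $M\ge\eta$
\[
U\in\Hc(\min\{\Phi_1,M\}),\qquad V\in\Hc(\min\{\Phi_2,M\}).
\]
This holds for $M=\eta$. Lemma~\ref{prod} and \eqref{sub} give
\[
N\in\Hc(\min\{\Phi_3,M+\eta\}),\qquad F\in\Hc(\min\{\Phi_2,M+\eta\}).
\]
Since $\alpha(\kappa)\ge\Phi_1(x)$, the symbol $p$ has no zeros in $D(\Phi_1)$ with $|w|\ge1$. Hence $\hat U=\hat N/p$ gives $U\in\Hc(\min\{\Phi_1,M+\eta\})$. Lemma~\ref{div} gives $V\in\Hc(\min\{\Phi_2,M+\eta\})$. Iteration proves the first two assertions, and the other two follow from Lemma~\ref{prod}.
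\end{proof}

Dividing by $p$ once more, we obtain the sharper statement
\begin{equation}\label{Psi}
U\in\Hc(\Psi),\qquad\Psi(\kappa)=\min\{\alpha(\kappa),\Phi_3(x)\}.
\end{equation}
By Lemma~\ref{prod}, inequality \eqref{sub} and convexity of $\alpha$, it implies
\begin{equation}\label{Fclass}
F\in\Hc\big(\min\{2\alpha(x/2),\Phi_4(x)\}\big).
\end{equation}
Lemma~\ref{div} applies to this class, with $J=\{2,4,5,6,\dots\}$ and $M=\infty$.

Where $\alpha(\kappa)<\Phi_3(x)$, the function $\hat U$ has at most a simple pole at $w=e^{\alpha(\kappa)}$. For such $\kappa$,
\begin{equation}\label{pole}
U^+(\kappa,w)=\frac{a(\kappa)}{1-we^{-\alpha(\kappa)}}+R(\kappa,w),\qquad
a(\kappa)=-\frac{\hat N(\kappa,e^{\alpha(\kappa)})}{\cos x\,\sinh\alpha(\kappa)} .
\end{equation}
Here $a$ is analytic, and $R$ is analytic on the part of $D(\Phi_3)$ above these $\kappa$. The function $a$ is the amplitude of the FF tail.

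\section{Nonexistence of discrete embedded solitons}\label{s4}

We now assume \eqref{cond} and prove Theorem~\ref{main}(a).

\subsection{The crossing point}

Two FF waves with $\kappa=(x,0)$ produce an SH source with wavenumber $(2x,0)$ and decay rate $2\alpha(x)$. This source lies on the surface $P=0$ if $\psi_2(x)=1-\sigma$. Explicitly,
\[
\psi_2(x)=4A^2+1-2\left(\cos^2x+\frac{A^2}{\cos^2x}\right).
\]
This function has a negative derivative on $(0,\pi/2)$, and decreases from $2A^2-1>1$ to $-\infty$. Hence there is a unique root $x_*\in(0,\pi/2)$. With $c_*=\cos x_*$, it satisfies
\begin{equation}\label{cstar}
(c_*+A/c_*)^2=2A^2+2A+\sigma/2 .
\end{equation}

On the other hand, $\cosh\alpha(x_*)=A/c_*$ and $\cosh2\alpha(x_*/2)=4A^2/(1+c_*)-1$. Therefore
\[
\alpha(x_*)<2\alpha(x_*/2)\iff c_*+A/c_*<4A^2-A-1 .
\]
By \eqref{cstar}, this is exactly condition \eqref{cond}. The function $j\mapsto j\alpha(x_*/j)$ is convex for real $j\ge1$. So $j\alpha(x_*/j)>\alpha(x_*)$ for all real $j\ge2$, and in particular
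\begin{equation}\label{first}
2\alpha(x_*)<\Phi_4(2x_*),\qquad\alpha(x_*)<\Phi_3(x_*).
\end{equation}
Thus the SH surface meets the two-wave threshold before any higher one.

For $0\le x<\pi/2$, the inequality $\alpha(x)<j\alpha(x/j)$ is equivalent to $A<\psi_j(x/j)$. Monotonicity of $\psi_j$ then extends the second inequality in \eqref{first}:
\begin{equation}\label{arc}
\alpha(x)<\Phi_3(x)\quad\text{for }0\le x\le x_* .
\end{equation}
We put $\kappa_*=(x_*,0)$, $K_*=2\kappa_*$ and $w_*=e^{2\alpha(x_*)}$.

\subsection{The singularity at the crossing point}

\begin{lemma}\label{amp}
The amplitude $a$ vanishes identically near $\kappa_*$.
\end{lemma}

\begin{proof}
\emph{Step 1: the singular part of the source.} By Lemma~\ref{boot} and \eqref{first}, the transform of $F-U^2/(8\epsilon\delta)$ is analytic near $(K_*,w_*)$. For $U^2$ we use \eqref{conv} and \eqref{Psi}. We have
\[
\Psi(\kappa)+\Psi(K_*-\kappa)\ge\min\{\alpha(\kappa)+\alpha(K_*-\kappa),\ \Phi_4(2x_*)\}.
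\]
By strict convexity of $\alpha(x)$, and since $\lambda(y)>0$ for $y\ne0$, the right-hand side exceeds $2\alpha(x_*)$ unless $\kappa=\kappa_*$. By Lemma~\ref{prod}, the integrand of \eqref{conv} is therefore analytic near $(K_*,w_*)$ except at $\kappa=\kappa_*$ and $\kappa=\tilde\kappa_*$. The integrand is invariant under $\kappa\mapsto\tilde\kappa$, so the two points contribute equally.

Near $\kappa_*$, insert \eqref{pole} in both factors. The mixed terms have the form $a(\kappa)R(\kappa',we^{-\alpha(\kappa)})$, and are analytic because $\alpha(x_*)<\Phi_3(x_*)$. The term $R\odot R$ is analytic by Lemma~\ref{prod}, because $\Phi_6(2x_*)\ge\Phi_4(2x_*)>2\alpha(x_*)$. Consequently, for a small $\rho>0$ and a constant $c_0\ne0$,
\begin{equation}\label{sing}
\hat F(K,w)=c_0\int_{|\xi|<\rho}\frac{a(K/2+\xi)\,a(K/2-\xi)}{1-we^{-S(K,\xi)}}\,d\xi+H(K,w).
\end{equation}
Here $H$ is analytic near $(K_*,w_*)$, and
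\[
S(K,\xi)=\alpha(K/2+\xi)+\alpha(K/2-\xi).
\]
The Hessian of $\alpha$ at $\kappa_*$ is positive definite. So $S\ge2\alpha(K/2)$ in the integral. Writing $w=e^{2\alpha(K/2)+\tau}$, we see that \eqref{sing} defines the analytic continuation of $\hat F$ for $K$ near $K_*$ and small $\tau<0$.

\emph{Step 2: restriction to the SH surface.} Let
\[
\ell(\kappa)=P(2\kappa,e^{2\alpha(\kappa)}).
\]
This function is real, $\ell(\kappa_*)=0$, and $\partial_x\ell(\kappa_*)=\psi_2'(x_*)\ne0$. With $K=(X,Y)$, the implicit function theorem shows that the real surface $P=0$ near $(K_*,w_*)$ is an analytic graph $X=X(Y,\tau)$.

Points of this graph with $Y=0$ and small $\tau<0$ lie in the set $Z$ of Lemma~\ref{div} for the class \eqref{Fclass}. So do all points of the graph sufficiently near them. Hence $\hat F$ vanishes there. By analyticity,
\begin{equation}\label{zero}
\hat F=0\quad\text{on the graph, for all small }Y\text{ and small }\tau<0 .
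\end{equation}

\emph{Step 3: the order of the amplitude.} Suppose that $a\not\equiv0$ near $\kappa_*$. Using $\ell$ as a coordinate, write $a=\ell^ma_0$, where $m\ge0$ and $a_0$ is analytic and not identically zero on $\{\ell=0\}$. Choose $\kappa_0$ close to $\kappa_*$ with $\ell(\kappa_0)=0$ and $a_0(\kappa_0)\ne0$. For $d=2$, simply $\kappa_0=\kappa_*$. Fix $Y$ so that the curve $K(\tau)=(X(Y,\tau),Y)$ has $K(0)=2\kappa_0$.

The function $S$ is even in $\xi$, with a nondegenerate minimum at $\xi=0$. The analytic Morse lemma with parameters gives coordinates $\zeta\in\mathbb R^{d-1}$, vanishing at $\xi=0$, in which $S=2\alpha(K/2)+|\zeta|^2$. The denominator in \eqref{sing} is then $1-e^{-(|\zeta|^2-\tau)}$.

Let $\chi\ge0$ be a smooth cutoff with small support, equal to $1$ near $0$. The part of the integral carrying the factor $1-\chi(|\zeta|^2)$ is smooth at $\tau=0$. Equations \eqref{sing} and \eqref{zero} therefore imply that
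\[
I(\tau)=\int\frac{\chi(|\zeta|^2)\,W(\zeta,\tau)}{|\zeta|^2-\tau}\,d\zeta,\qquad\tau<0,
\]
extends to a $C^\infty$ function at $\tau=0$. Here $W$ is $a(K/2+\xi)a(K/2-\xi)$ times a positive analytic factor.

Let $\overline W(t,\tau)$ be the mean of $W$ over the sphere $|\zeta|^2=t$, which consists of two points if $d=2$. This mean is analytic in $(t,\tau)$ near the origin. For $|\zeta|^2=\tau>0$ we have
\[
\ell(K/2\pm\xi)=\pm e\cdot\zeta+O(\tau),
\]
with a nonzero real vector $e$. Thus $W=c_1(e\cdot\zeta)^{2m}+O(\tau^{m+1/2})$ on this sphere, with $c_1\ne0$. The mean of $(e\cdot\zeta)^{2m}$ is a positive multiple of $\tau^m$. It follows that
\begin{equation}\label{order}
\overline W(\tau,\tau)=\tau^mW_0(\tau),\qquad W_0\text{ analytic},\quad W_0(0)\ne0 .
\end{equation}

\emph{Step 4: the contradiction.} In polar coordinates, $I$ is a positive multiple of
\[
\int_0^\infty\frac{\chi(t)\,\overline W(t,\tau)\,t^{(d-3)/2}}{t-\tau}\,dt .
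\]
The quotient $[\overline W(t,\tau)-\overline W(\tau,\tau)]/(t-\tau)$ is analytic, and $(t^m-\tau^m)/(t-\tau)$ is a polynomial. By \eqref{order}, smoothness of $I$ therefore implies smoothness at $\tau=0$ of
\[
\int_0^\infty\frac{\chi(t)\,t^{m+(d-3)/2}}{t-\tau}\,dt .
\]
But the $k$th derivative of this integral is
\[
k!\int_0^\infty\frac{\chi(t)\,t^{m+(d-3)/2}}{(t-\tau)^{k+1}}\,dt .
\]
For $k\ge m+(d-1)/2$, it tends to $+\infty$ as $\tau\uparrow0$, by monotone convergence. This contradiction proves the lemma.
\end{proof}

\subsection{Vanishing of the solution}

By \eqref{arc}, the amplitude $a$ is analytic near the segment joining $\kappa_*$ to $\kappa=0$. Lemma~\ref{amp} thus gives
\begin{equation}\label{Nzero}
\hat N(\kappa,e^{\alpha(\kappa)})=0\quad\text{for }\kappa\text{ near }0 .
\end{equation}

Suppose that $U,V\in\Hc(M)$ for a constant $M>0$, as is the case for $M=\eta$. Lemma~\ref{prod} gives $N,F\in\Hc(2M)$, and Lemma~\ref{div} gives $V\in\Hc(2M)$. The set $\{\kappa:\alpha(\kappa)<2M\}$ is either empty, or connected and contains $0$. By \eqref{Nzero}, the analytic function $\hat N(\kappa,e^{\alpha(\kappa)})$ vanishes throughout this set. The same holds at the mirror points $(\tilde\kappa,-e^{\alpha(\kappa)})$. These are all the zeros of $p$ in $D(2M)$ with $|w|\ge1$, and they are simple. So $U\in\Hc(2M)$ as well.

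By iteration, $U^+$ and $V^+$ are entire in $w$. Cauchy's estimate and Parseval's identity give, for every $M$,
\begin{equation}\label{super}
\|U(s,\cdot)\|_2+\|V(s,\cdot)\|_2\le C_Me^{-Ms},\qquad s\ge0,
\end{equation}
where the norms are taken in $(r,n')$.

Choose $\theta>0$ so small that the layer norms with weight $e^{2\theta r}$ are bounded uniformly in $s$, and put
\[
\Lambda(s)=\|e^{\theta r}U(s,\cdot)\|_2+\|e^{\theta r}V(s,\cdot)\|_2 .
\]
By \eqref{super} and the Cauchy--Schwarz inequality, $\Lambda(s)$ decays faster than any exponential as $s\to+\infty$.

In Eqs.~\eqref{nf} at layer $s$, the layer $s-1$ enters through the sum of the two unit shifts in $r$. In the weighted norm this operator has the symbol $2\cos(x+i\theta)$, whose modulus is at least $2\sinh\theta$. Since $|N|+|F|\le C(|U|+|V|)$, we obtain
\[
\Lambda(s-1)\le C[\Lambda(s)+\Lambda(s+1)] .
\]
Hence $\Lambda(s_0)\le(C+1)^{s-s_0}[\Lambda(s)+\Lambda(s+1)]$ for all $s>s_0$. Letting $s\to\infty$ gives $U=V=0$. This proves Theorem~\ref{main}(a), and Lemma~\ref{decay} then gives part (b). \qed

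\subsection{Narrow and broad solitons}

Condition \eqref{cond} has simple consequences in the original parameters.

\begin{corollary}
On the square lattice there are no DESs, for any $\gamma_1$ and $\gamma_2$, if either of the following conditions holds:
\[
\text{(i)}\quad g\ge(\sqrt{10}-3)\,\epsilon,\qquad\qquad
\text{(ii)}\quad\frac{2\omega-q}{\delta}\le44\,g .
\]
For $d\ge3$ there are no exponentially decaying DESs if $g\ge d\epsilon/11$ or if (ii) holds. For noninteger $\sigma$, the same conditions exclude all finite-power DESs.
\end{corollary}

\begin{proof}
The inequality $Q(A)\ge2$ is equivalent to $16A^2-8A-9\ge0$, that is, to $A\ge(1+\sqrt{10})/4$. This is (i), and $\sigma<2$ for a two-dimensional DES. Further, for $A>1$,
\[
Q(A)=2(A-1)(16A^3+8A^2-A-1)>44(A-1)=11g/\epsilon .
\]
So \eqref{cond} holds whenever $\sigma\le11g/\epsilon$. This inequality is (ii), and it also follows from $g\ge d\epsilon/11$.
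\end{proof}

Condition (i) covers the whole SH band, from the anti-continuum limit up to $\epsilon\approx6.16\,g$. It includes the parameters $\omega=29$, $\epsilon=5$ of the narrow one-dimensional DES reported to be stable in Ref.~\cite{SM}.

Condition (ii) does not involve $\epsilon$, so it applies arbitrarily close to the continuum limit. For example, if $q\ge0$ and $\delta\ge1/22$, the square lattice has no DES with $\omega>0$ at any coupling. This includes both branches of broad solitons in Ref.~\cite{SM}, which have $q=1$ and $\delta\gtrsim0.36$.

The obstruction is specific to multidimensional lattices. In one dimension there is no transverse wavenumber along which to continue the condition of no radiation. In an isotropic continuum, the SH and two-wave decay rates have the forms $\sqrt{X^2-k^2}$ and $\sqrt{X^2+4\omega}$, with $k$ the radiation wavenumber, and they never cross.

\section{Conclusion}\label{s5}

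We have shown that the $\chi^{(2)}:\chi^{(3)}$ lattice in two or more dimensions has no embedded solitons under condition \eqref{cond}. In two dimensions the statement covers all finite-power solutions, including multi-site, asymmetric and vortex ones. In higher dimensions, exponential decay is assumed only at the integer values of $\sigma$. The squared FF tail creates a singularity on the complex SH dispersion surface. The Kerr terms involve at least four FF waves and are regular at that point, so no choice of their coefficients can remove it.

The theorem leaves open the region $Q(A)\le\sigma\le d$. In two dimensions, this requires both $g<(\sqrt{10}-3)\epsilon$ and $(2\omega-q)/\delta>44g$, i.e., a slowly decaying FF field coupled to radiation of much shorter wavelength. There the SH surface meets a higher threshold no later than the two-wave one, and our argument does not apply. We have also not treated anisotropic couplings, or the lifetime of nearly localized, slowly radiating states.

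\end{document}
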